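# Weak but not strong testability: a short proof by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao (2026) proved that two families of stationary ergodic binary processes can admit a weakly consistent test but no strongly consistent one. We give a short, self-contained proof. Our weak test reports the parity of the first $3^k$ bits. A process that defeats any proposed strong test is obtained from a one-line recursion on periodic words. Beyond basic measure theory, the proof uses only the two Borel–Cantelli lemmas.

## 1. The result

Let $\mathcal E$ be the set of stationary ergodic laws of binary sequences $x=(x_0,x_1,\dots)$, and write $x|_n=(x_0,\dots,x_{n-1})$. A *test* is a sequence of maps $\psi_n:\{0,1\}^n\to\{0,1\}$. Given disjoint $H_0,H_1\subset\mathcal E$, a test is

- *weakly consistent* if $P(\psi_n(x|_n)=i)\to1$ for each $i\in\{0,1\}$ and each $P\in H_i$;
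- *strongly consistent* if $\psi_n(x|_n)\to i$ $P$-almost surely for each $i\in\{0,1\}$ and each $P\in H_i$.

Strong consistency implies weak consistency. The asymptotic part of Ryabko's Conjecture 5.1 [5] asserts that whenever a weakly consistent test exists, so does a strongly consistent one.

### Previous work

Yao [7, Theorem 1.1] disproved this by constructing a pair $H_0,H_1\subset\mathcal E$ that has a weakly consistent test and no strongly consistent test. To my knowledge, that is the only previous proof. It takes countably many slowly switching Markov chains, samples them with an i.i.d. marker process, writes the result in a synchronizing variable-length code, and restores stationarity by a suspension.

Without stationarity, the gap between identification in probability and almost sure identification was studied by Simons [6] and Blackwell [2].

### What is new

We prove Yao's theorem in full, with a different pair of hypotheses and a much simpler construction.

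Call a binary word *even* or *odd* according to its number of ones, and put

$$
\begin{aligned}
H_0&=\{P\in\mathcal E:\ P(x|_{3^k}\text{ is even})\to1\text{ as }k\to\infty\},\\
H_1&=\{P\in\mathcal E:\ P(x|_{3^k}\text{ is odd})\to1\text{ as }k\to\infty\}.
\end{aligned}
$$

These are fixed, disjoint subsets of $\mathcal E$. Call a law *periodic* if it is the law of $www\cdots$, for some finite word $w$, read from a uniformly random position of the first $w$.

**Theorem.**

1. There is a weakly consistent test for $H_0$ against $H_1$.
2. There is no strongly consistent test for $H_0$ against $H_1$. More precisely, suppose that a test $\psi$ satisfies $Q(\psi_n(x|_n)=1)\to1$ for every periodic $Q\in H_1$. Then there is $P\in H_0$ under which, almost surely, $\psi_n(x|_n)=1$ for infinitely many $n$.

We keep Yao's overall plan: build a null process that imitates an alternative on independent events of probability about $1/s$, for $s=1,2,\dots$, and apply both Borel–Cantelli lemmas. Defeating a statistical procedure by successive small modifications of a process is an older technique; see [1, 3, 4].

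The new ingredient is parity. Flipping one bit per period moves a process of period $3^k$ from $H_0$ to $H_1$. A block containing an even number of such flips, however, is invisible to the parity test unless the sample begins or ends inside that block.

## 2. Proof

Throughout, a *power of 3* is one of $1,3,9,\dots$.

For part 1, let $L$ be the largest power of 3 not exceeding $n$, and output $x_0+\dots+x_{L-1}\bmod 2$. This test is weakly consistent by the definition of $H_0$ and $H_1$.

For part 2, fix a test $\psi$ as in the statement.

### Step 0. One probability space

Let $\omega=\sum_{j\ge0}\omega_j3^j$ be a random 3-adic integer whose digits $\omega_j$ are independent and uniform on $\{0,1,2\}$. For each power of 3, say $q$, the residue $\omega\bmod q$ is uniform on $\{0,\dots,q-1\}$. These residues generate the $\sigma$-field.

The map $\omega\mapsto\omega+1$, known as the odometer, permutes the residue classes mod $q$ cyclically, so it preserves the probability $\mathbb P$. It is also ergodic. Indeed, an event that is invariant up to null sets meets all classes mod $q$ in equal measure. It is therefore independent of $\omega\bmod q$ for every $q$, and hence independent of itself.

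Consequently, **for every measurable $\{0,1\}$-valued function $f$, the process $(f(\omega+t))_{t\ge0}$ has its law in $\mathcal E$.**

For a word $w=w(0)\cdots w(q-1)$ whose length $q$ is a power of 3, define the periodic process

$$
Y^w_t=w\big((\omega+t)\bmod q\big).
$$

If $L\ge q$ is a power of 3, then $Y^w|_L$ consists of $L/q$ full periods, and $L/q$ is odd. Hence

$$
Y^w|_L\ \text{ has the same parity as }\ w. \tag{1}
$$

In particular, the law of $Y^w$ belongs to $H_1$ whenever $w$ is odd.

### Step 1. The words

We construct even words $w_0,w_1,\dots$ whose lengths $q_0<q_1<\cdots$ are powers of 3. Start with $w_0=0$ and $q_0=1$.

Given $w_{s-1}$, flip its last bit to obtain an odd word $v_s$. The law of $Y^{v_s}$ is periodic and lies in $H_1$, so $\mathbb P(\psi_n(Y^{v_s}|_n)=1)\to1$. This process depends only on $\omega\bmod q_{s-1}$, which takes finitely many equally likely values. We can therefore choose a power of 3, $n_s\ge q_{s-1}$, such that

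$$
\psi_{n_s}(Y^{v_s}|_{n_s})=1\quad\text{for every }\omega. \tag{2}
$$

Let $q_s$ be the power of 3 satisfying

$$
s\,n_s<q_s\le 3s\,n_s .
$$

Since $q_s>n_s$ and both are powers of 3, we have $q_s\ge3n_s\ge3q_{s-1}$. Define

$$
\boxed{\;w_s=\underbrace{v_s\,v_s\cdots v_s}_{2n_s\text{ bits}}\ \underbrace{w_{s-1}\,w_{s-1}\cdots w_{s-1}}_{q_s-2n_s\text{ bits}}\;}
$$

The number $2n_s/q_{s-1}$ of copies of $v_s$ is even, so $w_s$ is even. This completes the recursion.

Write $X^s=Y^{w_s}$. The integers $t$ with $(\omega+t)\bmod q_s<2n_s$ form intervals of length $2n_s$, which we call *$s$-blocks*. The process $X^s$ equals $Y^{v_s}$ on the $s$-blocks and equals $X^{s-1}$ elsewhere. Thus **$X^s$ is obtained from $X^{s-1}$ by flipping an even number of bits, namely $2n_s/q_{s-1}$, in each $s$-block.**

### Step 2. The limit process

Put $X_t=\limsup_{s\to\infty}X^s_t$. Then $X_t=f(\omega+t)$, where $f(\omega)=\limsup_s w_s(\omega\bmod q_s)$. By Step 0, the law $P$ of $X$ is in $\mathcal E$.

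Stage $r$ flips $2n_r/q_{r-1}$ bits in each period of length $q_r$. So it flips any given bit with probability

$$
\frac{2n_r}{q_{r-1}q_r}<\frac{2}{r\,q_{r-1}}.
$$

If $X_t\ne X^s_t$, then some stage $r>s$ flips bit $t$. The union bound and the inequality $q_r\ge3q_{r-1}$ give, for all $n,s\ge1$,

$$
\mathbb P\big(X|_n\ne X^s|_n\big)
\le n\sum_{r>s}\frac{2}{r\,q_{r-1}}
\le\frac{2n}{s\,q_s}\Big(1+\frac13+\frac19+\cdots\Big)
=\frac{3n}{s\,q_s}. \tag{3}
$$

### Step 3. The law $P$ belongs to $H_0$

Let $L$ be a power of 3, and choose $s$ with $q_{s-1}\le L<q_s$. By (1), the word $X^{s-1}|_L$ is even.

Suppose that neither $0$ nor $L-1$ lies in an $s$-block. Then each $s$-block is either contained in $[0,L-1]$ or disjoint from it. So $X^s|_L$ differs from $X^{s-1}|_L$ in an even number of places, and it is even too.

Any given time lies in an $s$-block with probability $2n_s/q_s<2/s$. Together with (3), this gives

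$$
\mathbb P(X|_L\text{ is odd})\le\frac2s+\frac2s+\frac{3L}{s\,q_s}\le\frac7s .
$$

As $L\to\infty$ we have $s\to\infty$. Hence $P\in H_0$.

### Step 4. The test $\psi$ outputs 1 infinitely often

Let

$$
E_s=\{\omega\bmod q_s<n_s\}=\{\omega_j=0\text{ for all }j\text{ with }n_s\le3^j<q_s\}.
$$

Since $q_s\le n_{s+1}$, these events involve disjoint sets of digits, so they are independent. Also $\mathbb P(E_s)=n_s/q_s\ge1/(3s)$. By the second Borel–Cantelli lemma, almost surely infinitely many $E_s$ occur.

On $E_s$, the times $0,\dots,n_s-1$ all lie in an $s$-block. Thus $X^s|_{n_s}=Y^{v_s}|_{n_s}$, and (2) gives $\psi_{n_s}(X^s|_{n_s})=1$.

Finally, by (3),

$$
\mathbb P\big(X|_{n_s}\ne X^s|_{n_s}\big)\le\frac{3n_s}{s\,q_s}<\frac3{s^2}.
$$

By the first Borel–Cantelli lemma, almost surely $X|_{n_s}=X^s|_{n_s}$ for all large $s$.

Therefore, almost surely, $\psi_{n_s}(X|_{n_s})=1$ for infinitely many $s$. Since $n_s\to\infty$ and $P\in H_0$, this proves the precise statement in part 2. A strongly consistent test would satisfy the hypothesis of that statement and contradict its conclusion, so no such test exists. $\blacksquare$

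## 3. Remarks

**Comparison with the earlier proof.** Part of the length of [7] comes from reproving textbook theorems. Setting those proofs aside, its construction-specific steps are replaced as follows.

| Task | In [7] | Here |
|---|---|---|
| Obtaining a binary process | Synchronizing code and geometric markers | The words are binary from the start |
| Stationarity and ergodicity | Mixing of Markov chains and their countable products, then invariance and ergodicity of a suspension | Every process is a function of one odometer |
| Analysis of the weak test | Parser, marker regeneration, Birkhoff's theorem and a random-index computation | Observation (1) and the two-endpoint count in Step 3 |
| Controlling later stages | Length-biased marker tail bound, cutoffs and a coupling | The geometric series (3) |

**One hypothesis can be countable.** The theorem remains true if $H_1$ is replaced by its countable subset of periodic laws, because part 2 uses only those laws. The hypothesis $H_0$ is Borel in $\mathcal E$ for the weak topology, since each map $P\mapsto P(x|_{3^k}\text{ is even})$ is continuous. So the conjectured implication fails even for a Borel null hypothesis against countably many periodic alternatives.

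**The two hypotheses cannot both be countable.** This follows from the usual subsequence argument. Suppose two hypotheses together consist of laws $P_1,P_2,\dots$, and $\varphi$ is weakly consistent for them. Choose $m_1<m_2<\cdots$ so that $\varphi_{m_k}$ errs with probability at most $2^{-k}$ under each of $P_1,\dots,P_k$. By the first Borel–Cantelli lemma, the test that outputs $\varphi_{m_k}(x|_{m_k})$ for $m_k\le n<m_{k+1}$ is strongly consistent.
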